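\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\tdet}{\operatorname{det}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\rdc}{\operatorname{rdc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On the rank and size of regular determinantal expressions}
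\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Ikenmeyer and Landsberg showed that for $m\geq 3$ neither $\tdet_m$ nor $\perm_m$ has a regular determinantal expression of rank one. We show that the rank must be $\Omega(\sqrt m)$ for $\tdet_m$, and greater than $(m-1)/16$ for $\perm_m$. It follows that every algebraic branching program for $\tdet_m$ contains $\Omega(m^{5/2})$ occurrences of variables. We also lower their bound $\frac13m^3+O(m)$ on the regular determinantal complexity of $\tdet_m$ to $\frac5{24}m^3+O(m^2)$, and give a quadratic lower bound for it.
\end{abstract}

\section{Introduction}

Let $P\in S^m\BC^M$ be a form of degree $m$ in the variables $y^1,\dots,y^M$. An identity
\begin{equation}\label{detexpr}
P=\tdet_n A(y),\qquad A(y)=\Lambda+\sum_{j=1}^M y^jX^j,\qquad \Lambda,X^j\in\Mat_n(\BC),
\end{equation}
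is a {\it determinantal expression} for $P$ of {\it size} $n$, and the least possible size is written $\dc(P)$. The expression is {\it regular} if $\rank\Lambda=n-1$, and the least size of a regular expression is written $\rdc(P)$.

Valiant \cite{Val} conjectured that $\dc(\perm_m)$ is not bounded by a polynomial in $m$. The lower bound $m^2/2$ of Mignon and Ressayre \cite{MR} was recently raised to $\Omega(m^3)$ in \cite{OAI}. For power sums, quadratic bounds were obtained by Sheshadri \cite{She1} and by Kumar and Volk \cite{KV}.

By a theorem of von zur Gathen \cite{vzG}, every determinantal expression for $\perm_m$ with $m\geq3$ is regular. So is every expression that comes from an algebraic branching program. The tautological expression for $\tdet_m$ has $\Lambda=0$, so to compare the two polynomials on equal terms one needs to know what regularity costs for the determinant. Landsberg and Ressayre \cite{LR} asked for the cost in size. Ikenmeyer and Landsberg \cite{IL} proved that $\rdc(\tdet_m)\leq\frac13(m^3-m)+1$. They also proved that there is a cost in rank: for $m\geq3$, every regular expression for $\tdet_m$ or $\perm_m$ has some $X^j$ of rank at least two.

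\medskip

We improve both statements:
\begin{itemize}
\item In a regular expression for $\tdet_m$, of any size, the average rank of the $X^j$ is $\Omega(\sqrt m)$, Theorem \ref{detrank}. This is the main result. It gives a superquadratic lower bound for branching programs computing the determinant, Corollary \ref{abpcor}.
\item For $\perm_m$ the average rank exceeds $(m-1)/16$, Theorem \ref{permrank}.
\item We have $\frac12m^2+1\leq\rdc(\tdet_m)\leq\frac5{24}m^3+\frac12m^2$, Theorem \ref{sizethm}.
\end{itemize}

\section{Definitions, statements, and overview}\label{defsect}

We begin with the restricted models.

\begin{definition}[Aravind and Joglekar \cite{AJ}]
The expression \eqref{detexpr} has {\it rank $k$} if every $X^j$ has rank at most $k$. It is {\it read-$k$} if every $X^j$ has at most $k$ nonzero entries.
\end{definition}

A read-$k$ expression has rank $k$. For the determinant and permanent the variables form a matrix $y=(y^{i,j})$, and we write $k_{i,j}=\rank X^{i,j}$. A set of positions $(i,j)$ is a {\it partial transversal} if no two of them share a row or a column. Euler's number is denoted $\ee$.

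\begin{theorem}\label{detrank}
In every regular determinantal expression for $\tdet_m$, every partial transversal $S$ of cardinality $d^2\geq1$, $d$ a positive integer, satisfies
\[
\Big(\prod_{(i,j)\in S}k_{i,j}\Big)^{1/|S|}\geq\frac d{4\ee}.
\]
Consequently $\sum_{i,j}k_{i,j}\geq m^2\lfloor\sqrt m\rfloor/(4\ee)$, and $\tdet_m$ has no regular expression of rank $k$ when $k<\lfloor\sqrt m\rfloor/(4\ee)$.
\end{theorem}

Theorem \ref{detrank} is proved in \S\ref{detsect}. The only earlier rank bound for $\tdet_m$ that we know of is $k\geq2$ \cite[Thm.~2.9]{IL}. Regularity cannot be dropped, as the tautological expression is read once. For the same reason the lower bounds of \cite{HJ,KV,OAI,She1}, which apply to all determinantal expressions, say nothing about this problem.

\begin{definition}[Nisan \cite{Nis}]
An {\it algebraic branching program} (ABP) is an acyclic directed graph with one source and one sink, whose edges carry affine linear functions. It computes the sum, over all paths from source to sink, of the product of the labels along the path. Its {\it size} is its number of vertices. It is {\it degree layered} if the vertices are arranged in layers, with the source in layer $0$, and each edge goes from one layer to the next and carries a linear form. An {\it occurrence} of a variable is an edge whose label depends on that variable.
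\end{definition}

\begin{corollary}\label{abpcor}
In any ABP computing $\tdet_m$, the variables have at least $m^2\lfloor\sqrt m\rfloor/(4\ee)$ occurrences in total. In particular, if each label involves at most one variable, then there are $\Omega(m^{5/2})$ edges.
\end{corollary}

The program need not be layered or homogeneous. For formulas, which are a weaker model, Kalorkoti \cite{Kal} proved that $\tdet_m$ requires size $\Omega(m^3)$. For branching programs we are not aware of an earlier bound growing faster than the number $m^2$ of variables.

\medskip

The same method applies to the permanent, see \S\ref{permsect}:

\begin{theorem}\label{permrank}
Let $m\geq3$. In every determinantal expression for $\perm_m$, every partial transversal $S$ of even cardinality $t\geq2$ satisfies
\[
\Big(\prod_{(i,j)\in S}k_{i,j}\Big)^{1/t}\geq\frac t{4\sqrt2\,\ee}>\frac t{16}.
\]
Consequently $\sum_{i,j}k_{i,j}>m^2(m-1)/16$, and $\perm_m$ has no expression of rank $k$ when $k\leq(m-1)/16$.
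\end{theorem}

\begin{remark}
Hrube\v s and Joglekar \cite{HJ} excluded read-$k$ expressions for $\perm_m$, with variables and constants as entries, when $k=o(\sqrt m/\log m)$. A bound linear in $m$ can be deduced from \cite{OAI}. Indeed, expanding around a point where $A$ is invertible and using $\det(I+UV)=\det(I+VU)$ gives $\dc(P)\leq\sum_j\rank X^j$, so \cite{OAI} yields $k\geq m/(5529600\,\ee)$ for $m\geq1408$. Thus the order of growth in Theorem \ref{permrank} is not new. What is new is the constant, larger by a factor of almost $10^6$, and the fact that the bound holds on each transversal separately. Theorem \ref{permrank} does not improve the bound of \cite{OAI} on the size.
\end{remark}

We now turn to size. For $r\geq1$ put
\[
\nu(2r)=\tfrac16(10r^3+3r^2-r)+1,\qquad \nu(2r+1)=\nu(2r)+4r^2+r.
\]

\begin{theorem}\label{sizethm}
For $m\geq2$ there is a degree layered ABP of size $\nu(m)+1$ for $\tdet_m$, and
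\[
\tfrac12m^2+1\leq\rdc(\tdet_m)\leq\nu(m)\leq\tfrac5{24}m^3+\tfrac12m^2.
\]
\end{theorem}

The upper bound is proved in \S\ref{abpsect}. It is smaller than the bound of \cite[Prop.~2.3]{IL} for every $m\geq3$, and from $m=6$ on it is also smaller than the bound $2^m-1$ of \cite{LR}. For example $\nu(6)=50$, against $71$ and $63$. The smallest earlier programs we know of, that of Mahajan and Vinay \cite{MV} as counted in \cite{IL} and that of Ikenmeyer \cite{Ike}, both have leading term $\frac13m^3$. The lower bound, proved in \S\ref{gradsect}, is a short adaptation of the Hessian argument of \cite{MR}.

\begin{remark}
Theorems \ref{detrank} and \ref{permrank} are proved by counting the solutions of $\nabla f=a$, where $f$ is the restriction of $P$ to the variables of $S$. Counting the points in a fiber of the gradient goes back to Baur and Strassen \cite{BS}, and restricting to a transversal to Kalorkoti \cite{Kal}. The idea of lifting the solutions to left and right kernel vectors and applying the multihomogeneous B\'ezout theorem is taken from \cite{She1,She2,KV,OAI}, and the persistence of simple solutions is used as in \cite{OAI}.

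Those papers count points on the hypersurface $\{\det A=0\}$. We work instead with the gradient of a Schur complement of $A$, at points that need not lie on the hypersurface, and this is how regularity enters. The other new ingredients are a bound by the product of the ranks (Proposition \ref{keyprop}) and the lower bounds on the number of solutions (Lemmas \ref{permcount} and \ref{detcount}).
\end{remark}

\begin{remark}
Gaps remain. The least rank of a regular expression for $\tdet_m$ lies between $\Omega(\sqrt m)$ and the $O(m^2)$ given by \cite{MV}, and we do not determine the exponent of $\rdc(\tdet_m)$. Theorem \ref{detrank} excludes rank one only for $m\geq121$, and Theorem \ref{permrank} only for $m\geq16$, so for small $m$ they do not replace \cite[Thm.~2.9]{IL}.
\end{remark}

\section{Algebraic branching programs and Pfaffians}\label{abpsect}

We first recall Valiant's passage from programs to determinants (cf.\ \cite[Prop.~3.1]{IL}), keeping track of ranks.

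\begin{lemma}\label{abplem}
An ABP of size $n+1$ computing a form $P$ of positive degree gives a regular expression for $P$ of size $n$ in which $\rank X^j$ is at most the number of occurrences of $y^j$.
\end{lemma}

\begin{proof}
Call the vertices other than the source and sink {\it inner}. Let $L$ be the weighted adjacency matrix of the inner vertices, $\beta$ the row of labels from the source to them, $\gamma$ the column of labels from them to the sink, and $\alpha$ the label from source to sink. Since $L$ is nilpotent,
\[
\det\begin{pmatrix}\alpha&\beta\\-\gamma&I-L\end{pmatrix}=\alpha+\beta(I-L)^{-1}\gamma=P.
\]
At $y=0$ this matrix is singular and has the invertible block $I-L(0)$, so the expression is regular. Each nonzero entry of $X^j$ comes from an occurrence of $y^j$.
\end{proof}

In particular, Corollary \ref{abpcor} follows from Theorem \ref{detrank}.

\medskip

Our program for $\tdet_m$ starts from the classical identity $\det y=\Pf(y^TJy)$. The Pfaffian is computed by bordering two rows and columns at a time, which takes $m/2$ stages where the program of \cite{MV} has $m$. The recurrence is a Pfaffian version of the Samuelson--Berkowitz method, and division-free Pfaffian algorithms of this type are due to Mahajan, Subramanya and Vinay \cite{MSV} and Rote \cite{Rote}. As in \cite{Ike}, the intermediate values are coefficients of an adjugate. Our contribution is the observation that applying the recurrence to $y^TJy$ saves vertices.

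\begin{proposition}\label{pfprop}
For $m\geq2$, $\tdet_m$ is computed by a degree layered ABP with $\nu(m)-1$ inner vertices.
\end{proposition}

\begin{proof}
It is enough to list forms of each degree $1,\dots,m-1$, one for each inner vertex, such that every listed form of degree $i>1$ is a combination, with linear forms as coefficients, of the listed forms of degree $i-1$, and such that $\tdet_m$ is a combination of this kind of the listed forms of degree $m-1$.

Let $J_h$ be the block diagonal matrix with $h$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so $\Pf J_h=1$ and $J_h^{-1}=-J_h$. A skew-symmetric matrix $K$ of size $2h$ has a skew-symmetric Pfaffian adjugate $K^\#$, whose entries below the diagonal are $K^\#_{b,a}=\partial\Pf(K)/\partial K_{a,b}$, $a<b$. These have degree $h-1$, and
\begin{equation}\label{pfadj}
KK^\#=K^\#K=\Pf(K)I.
\end{equation}
The entry $K^\#_{2h,2h-1}$ is the Pfaffian of the upper left block of $K$ of size $2h-2$.

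\medskip\noindent{\it Case 1: $m=2r$.}
Write $J=J_r$, let $y_1,\dots,y_m$ be the columns of $y$, and let $\Omega=y^TJy$, so that $\Omega_{a,b}=y_a^TJy_b$. Let $\Omega_h$ be its upper left block of size $2h$. For $1\leq h\leq r$ define forms $p_{h,j}$ and vectors of forms $v_{h,j}$, of degree $2j$, by
\[
\Pf(J_h+\tau\Omega_h)=\sum_{j=0}^hp_{h,j}\tau^j,\qquad
(J_h+\tau\Omega_h)^\#e_{2h-1}=\sum_{j=0}^{h-1}v_{h,j}\tau^j.
\]
Set $p_{0,0}=1$, and let all other coefficients outside these ranges be zero. Then $p_{r,r}=\det y$ and $v_{h,0}=e_{2h}$. The last two entries of $v_{h,j}$ are
\begin{equation}\label{lasttwo}
(v_{h,j})_{2h-1}=0,\qquad(v_{h,j})_{2h}=p_{h-1,j}.
\end{equation}
Define vectors of $m$ forms of degree $2j+1$ by
\begin{equation}\label{wdef}
w_{h,j}=\sum_{b=1}^{2h}(v_{h,j})_b\,y_b,
\end{equation}
so that $(\Omega_hv_{h,j})_a=y_a^TJw_{h,j}$ for $a\leq2h$. The coefficient of $\tau^j$ in \eqref{pfadj} gives
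\[
J_hv_{h,j}+\Omega_hv_{h,j-1}=p_{h,j}e_{2h-1},\qquad 1\leq j\leq h.
\]
For $i<h$, rows $2i$ and $2i-1$ of this equation read
\begin{equation}\label{vrec}
(v_{h,j})_{2i-1}=y_{2i}^TJw_{h,j-1},\qquad(v_{h,j})_{2i}=-y_{2i-1}^TJw_{h,j-1}.
\end{equation}
By \eqref{lasttwo}, row $2h-1$ reads $p_{h,j}=p_{h-1,j}+y_{2h-1}^TJw_{h,j-1}$. As $p_{j-1,j}=0$, we obtain
\begin{equation}\label{prec}
p_{h,j}=\sum_{g=j}^hy_{2g-1}^TJw_{g,j-1},\qquad1\leq j\leq h.
\end{equation}
The list is as follows.
\begin{itemize}
\item In degree $2j+1$, for $0\leq j<h\leq r$: the $m$ entries of $w_{h,j}$.
\item In degree $2j$, for $1\leq j<h\leq r$: the $2h-1$ entries of $v_{h,j}$ other than entry number $2h-1$.
\end{itemize}
The odd layers are obtained from their predecessors by \eqref{wdef}, the even layers by \eqref{lasttwo}, \eqref{vrec} and \eqref{prec}, and the output $p_{r,r}$ by \eqref{prec}. The length of the list is
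\[
\sum_{h=1}^r\big(2rh+(h-1)(2h-1)\big)=r^2(r+1)+\tfrac16r(r-1)(4r+1)=\nu(2r)-1.
\]

\medskip\noindent{\it Case 2: $m=2r+1$.}
Write the matrix of variables as $\left(\begin{smallmatrix}y&c\\ \rho&x\end{smallmatrix}\right)$, where now $y$ has size $2r$, and keep the notation of Case 1 for $y$. Put $(J+\tau\Omega)^\#=\sum_{j=0}^{r-1}K_j\tau^j$ and $K_{-1}=0$. By \eqref{pfadj},
\[
K_j=J(\Omega K_{j-1}-p_{r,j}I)\quad(0\leq j<r),\qquad K_{r-1}y^TJy=\det(y)I.
\]
The second equation says that $K_{r-1}y^TJ$ is the adjugate of $y$, a factorization known from \cite{BL}. Put $\xi_j=K_jy^TJc$ and $\eta_j=y\xi_{j-1}-p_{r,j}c$. Then
\[
\xi_j=Jy^TJ\eta_j,\qquad\det\begin{pmatrix}y&c\\ \rho&x\end{pmatrix}=x\,p_{r,r}-\rho\,\xi_{r-1}.
\]
So it suffices to add to the list of Case 1, for $0\leq j<r$, the $2r$ entries of $\eta_j$ in degree $2j+1$, and the $2r$ entries of $\xi_j$ together with $p_{r,j+1}$ in degree $2j+2$. The form $p_{r,j+1}$ is obtained by \eqref{prec}. This adds $4r^2+r$ forms.
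\end{proof}

We have $24(\nu(m)-1)=5m^3+3m^2-2m$ for even $m$, and $24(\nu(m)-1)=5m^3+12m^2-29m+12$ for odd $m$. With Lemma \ref{abplem}, this proves the upper bounds in Theorem \ref{sizethm}.

For example, when $m=4$ the three inner layers hold
\[
y_2,\ y_4;\qquad\Omega_{2,4},\ -\Omega_{1,4},\ \Omega_{1,2};\qquad w=\Omega_{2,4}y_1-\Omega_{1,4}y_2+\Omega_{1,2}y_4,
\]
which is $8+3+4$ forms. The output is $y_3^TJw=\Omega_{1,2}\Omega_{3,4}-\Omega_{1,3}\Omega_{2,4}+\Omega_{1,4}\Omega_{2,3}$; compare the three-term expansion of $\tdet_4$ in \cite{LM}.

\begin{remark}
The construction involves no division, so it is valid over every commutative ring. Substituting affine linear functions into it shows that in the comparisons of \cite[Thm.~4.1]{IL} the function $\frac13(m^3-m)+2$ may be replaced by $\nu(m)+1$ for $m\geq2$.
\end{remark}

\section{Schur complements and gradient maps}\label{gradsect}

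Let $f$ be holomorphic on an open subset of $\BC^t$ and let $a\in\BC^t$. A solution of $\nabla f=a$ is {\it simple} if the Hessian of $f$ is invertible there. Simple solutions are isolated. For a polynomial $f$, let $\delta(f)$ be the maximum over $a$ of the number of simple solutions. The aim of this section is the following inequality.

\begin{proposition}\label{keyprop}
Suppose \eqref{detexpr} is a regular expression for a form $P$ of degree $m\geq2$. Let $j_1,\dots,j_t$ be distinct indices, let $b\in\BC^M$, and put $f(x)=P(b+x_1e_{j_1}+\cdots+x_te_{j_t})$. Then
\[
\delta(f)\leq4^t\prod_{i=1}^t\rank X^{j_i}.
\]
\end{proposition}

We use three standard facts.
\begin{enumerate}
\item[(I)] {\it Persistence.} Let $F(\ep,x)$ be holomorphic near $(0,x_0)$, and let $x_0$ be a simple solution of $\nabla_xF(0,\cdot)=a$. Then for small $\ep$ the equation $\nabla_xF(\ep,\cdot)=a$ has a simple solution, which tends to $x_0$ as $\ep\to0$. This is the implicit function theorem.
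\item[(II)] {\it The multihomogeneous B\'ezout theorem} \cite{MS}. Consider $N$ polynomial equations in $N$ unknowns, the unknowns being divided into groups of sizes $N_1,\dots,N_g$. If equation $l$ has degree at most $d_{l,i}$ in group $i$, then the number of isolated solutions in $\BC^N$ is at most the coefficient of $\prod_i\zeta_i^{N_i}$ in $\prod_l(\sum_id_{l,i}\zeta_i)$. The solution set is allowed to have components of positive dimension.
\item[(III)] {\it For $d\geq2$ the Hessian of $\tdet_d$ at the identity is invertible.} It is the bilinear form $\tr(Z)\tr(Z')-\tr(ZZ')$. An element of its kernel satisfies $Z=\tr(Z)I$, and taking traces gives $Z=0$.
\end{enumerate}

\subsection{The Schur complement of a pencil}

In this subsection $A(x)=A_0+\sum_{i=1}^tx_iA_i$ is an arbitrary $n\times n$ matrix of affine linear functions, $n\geq2$. Write
\[
A=\begin{pmatrix}\alpha&\beta\\ \gamma&E\end{pmatrix}
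\]
with $E$ of size $n-1$, and assume that $E(0)$ is invertible. On the open set $\mathcal U=\{\det E\neq0\}$ define
\[
z=\alpha-\beta E^{-1}\gamma=\frac{\det A}{\det E},\qquad
u=(1,\ -\beta E^{-1}),\qquad
v=\begin{pmatrix}1\\-E^{-1}\gamma\end{pmatrix}.
\]
We call $z$ the {\it Schur complement} of $A$. We have $Av=ze_1$ and $uA=ze_1^T$. Moreover $v$ is the only vector with first coordinate $1$ such that $Av\in\BC e_1$, and similarly for $u$.

\begin{lemma}\label{derivlem}
On $\mathcal U$ we have $\partial_iz=uA_iv$, and the Hessian of $z$ has rank at most $2(n-1)$.
\end{lemma}

\begin{proof}
Differentiating $Av=ze_1$ gives
\begin{equation}\label{diffeq}
A_iv+A\,\partial_iv=(\partial_iz)e_1.
\end{equation}
The first coordinate of $\partial_iv$ is zero, so $uA\,\partial_iv=0$. Multiplying \eqref{diffeq} by $u$ gives the first claim.

Let $G$ be the block diagonal matrix with blocks $0$ and $E^{-1}$. The last $n-1$ rows of \eqref{diffeq} give $\partial_iv=-GA_iv$, and in the same way $\partial_iu=-uA_iG$. Hence the Hessian is $-(H+H^T)$, where $H_{i,j}=(uA_i)G(A_jv)$. Finally $\rank H\leq\rank G=n-1$.
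\end{proof}

\begin{lemma}\label{bezlem}
Let $k_i=\rank A_i$. For every $a\in\BC^t$, the equation $\nabla z=a$ has at most $4^tk_1\cdots k_t$ simple solutions in $\mathcal U$.
\end{lemma}

\begin{proof}
If some $k_i$ is zero, then $z$ does not depend on $x_i$ and there are no simple solutions. Otherwise factor $A_i=U_iV_i$, with $U_i$ of format $n\times k_i$ and $V_i$ of format $k_i\times n$, and put $T=\sum_ik_i$.

Introduce unknown columns $p_i\in\BC^{k_i}$ and rows $q_i\in\BC^{k_i}$. Since $E(0)$ is invertible, there are a unique column $\hat v(p)$ and a unique row $\hat u(q)$, each with first coordinate $1$, such that
\[
A_0\hat v(p)+\sum_iU_ip_i\in\BC e_1,\qquad\hat u(q)A_0+\sum_iq_iV_i\in\BC e_1^T.
\]
They are affine linear functions of $p$ and $q$ respectively, and do not involve $x$. Consider the following $2T+t$ equations in the $2T+t$ unknowns $(x,p,q)$, where $1\leq i\leq t$:
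\begin{gather}
p_i=x_iV_i\hat v(p),\qquad q_i=x_i\hat u(q)U_i,\label{sysa}\\
\hat u(q)A_i\hat v(p)=a_i.\label{sysb}
\end{gather}

Fix $x\in\mathcal U$. If $p$ satisfies \eqref{sysa}, then $A(x)\hat v(p)=A_0\hat v(p)+\sum_iU_ip_i\in\BC e_1$. Hence $\hat v(p)=v(x)$ and $p_i=x_iV_iv(x)$. Conversely, if $p_i=x_iV_iv(x)$ for all $i$, then $A_0v(x)+\sum_iU_ip_i=A(x)v(x)\in\BC e_1$, so $\hat v(p)=v(x)$ and $p$ satisfies \eqref{sysa}. The same argument applies to $q$.

Thus over each $x\in\mathcal U$ the equations \eqref{sysa} have exactly one solution $(p,q)$. By Lemma \ref{derivlem}, it satisfies \eqref{sysb} if and only if $\nabla z(x)=a$. As $\mathcal U$ is open, each simple solution of $\nabla z=a$ lifts to an isolated solution of \eqref{sysa}--\eqref{sysb}.

Apply (II) with the $t+1$ groups $\{x_1\},\dots,\{x_t\}$ and $(p,q)$. The $2k_i$ equations \eqref{sysa} with index $i$ have degree at most one in $x_i$, have degree at most one in $(p,q)$, and involve no other $x_j$. The equations \eqref{sysb} have degree at most two in $(p,q)$ and do not involve $x$. So the number of isolated solutions is at most the coefficient of $\zeta_1\cdots\zeta_t\,\omega^{2T}$ in
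\[
(2\omega)^t\prod_{i=1}^t(\zeta_i+\omega)^{2k_i},
\]
which is $2^t\prod_i(2k_i)$.
\end{proof}

\subsection{Regular expressions}

Let \eqref{detexpr} be a regular expression for a nonzero form $P$ of degree $m\geq2$, so $n\geq2$. Multiply $A$ on both sides by invertible constant matrices to make $\Lambda=\diag(0,1,\dots,1)$, and then rescale the first row to restore $\det A=P$. The ranks of the $X^j$ do not change. Now $E(0)=I$, and by homogeneity the Schur complement $z$ of $A$ satisfies
\begin{equation}\label{rescale}
z_\ep(y):=\ep^{-m}z(\ep y)=\frac{P(y)}{\det E(\ep y)}.
\end{equation}
The right hand side is holomorphic in $(\ep,y)$ on a neighborhood of $\{0\}\times\BC^M$, and equals $P$ at $\ep=0$. This is the only use of regularity in the lower bounds.

\begin{proof}[Proof of Proposition \ref{keyprop}]
We may assume $P\neq0$. Write $y(x)=b+\sum_ix_ie_{j_i}$, and choose $a$ such that $\nabla f=a$ has $\delta(f)$ simple solutions. By \eqref{rescale} and (I), for small $\ep\neq0$ the equation $\nabla_x\,z_\ep(y(x))=a$ has at least $\delta(f)$ simple solutions, at each of which $E(\ep y(x))$ is invertible. For small $\ep$ the matrix $E(\ep b)$ is invertible as well. The function $\ep^mz_\ep(y(x))$ is the Schur complement of the pencil
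\[
A(\ep b)+\sum_{i=1}^tx_i\,\ep X^{j_i}.
\]
Apply Lemma \ref{bezlem} to this pencil and the vector $\ep^ma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{sizethm}]
Take $P=\tdet_m$. By \eqref{rescale} and (III), for small $\ep\neq0$ the Hessian of $z_\ep$ at the identity matrix has rank $m^2$. It is a scalar multiple of the Hessian of $z$ at $\ep I$, so $m^2\leq2(n-1)$ by Lemma \ref{derivlem}.
\end{proof}

\section{Proof of Theorem \ref{permrank}}\label{permsect}

For the permanent the required solutions can be written down, using the integral familiar from the enumeration of derangements. Let $\mathbf 1$ be the $m\times m$ matrix of ones.

\begin{lemma}\label{permcount}
Let $2\leq t=2s\leq m$ and $f(x)=\perm_m(\mathbf 1+\diag(x_1,\dots,x_t,0,\dots,0))$. Then $\delta(f)\geq t!/2^s$.
\end{lemma}

\begin{proof}
Let $\mu$ be the positive measure $\xi^{m-t}\ee^{-\xi}d\xi$ on $(0,\infty)$. Expanding the permanent and using $j!=\int_0^\infty\xi^j\ee^{-\xi}d\xi$, we get
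\[
f(x)=\sum_{I\subseteq\{1,\dots,t\}}(m-|I|)!\prod_{i\in I}x_i=\int\prod_{i=1}^t(\xi+x_i)\,d\mu.
\]
Let $R(\xi)$ be the monic real polynomial of degree $s$ that is $\mu$-orthogonal to all polynomials of lower degree (a Laguerre polynomial). It has $s$ distinct real roots \cite[Thm.~3.3.1]{Sze}. There are $t!/2^s$ points $x$ for which the sequence $-x_1,\dots,-x_t$ contains each root exactly twice. At such a point $\prod_i(\xi+x_i)=R^2$, so by orthogonality
\[
\partial_if(x)=\int R\cdot\frac R{\xi+x_i}\,d\mu=0.
\]
The diagonal entries of the Hessian vanish, and for $i\neq j$,
\[
\partial_i\partial_jf(x)=\int\frac{R^2}{(\xi+x_i)(\xi+x_j)}\,d\mu.
\]
If $x_i\neq x_j$, the integrand is $R$ times a polynomial of degree $s-2$, and the integral is zero. If $x_i=x_j$, the integrand is the square of a nonzero real polynomial, and the integral is positive. So the Hessian has exactly one nonzero entry in each row and column, and $x$ is a simple solution of $\nabla f=0$.
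\end{proof}

\begin{proof}[Proof of Theorem \ref{permrank}]
The expression is regular by \cite{vzG}. After permuting the rows and columns of $y$, we may take $S=\{(1,1),\dots,(t,t)\}$. Proposition \ref{keyprop}, Lemma \ref{permcount} and the inequality $t!\geq(t/\ee)^t$ give
\[
4^t\prod_{i=1}^tk_{i,i}\geq\frac{t!}{2^{t/2}}\geq\Big(\frac t{\sqrt2\,\ee}\Big)^t.
\]
This is the first assertion, as $4\sqrt2\,\ee<16$. The arithmetic mean of the $k_{i,j}$ over $S$ is at least their geometric mean. Take $t=2\lfloor m/2\rfloor\geq m-1$ and average over all partial transversals of cardinality $t$. Each position lies in the same number of them, so the mean of all the $k_{i,j}$ exceeds $(m-1)/16$.
\end{proof}

\section{Proof of Theorem \ref{detrank}}\label{detsect}

\subsection{Reduction to a count}

The theorem will be deduced from Proposition \ref{keyprop} and the next lemma.

\begin{lemma}\label{detcount}
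Let $d\geq2$ and $t=d^2$. There is a matrix $B\in\Mat_t(\BC)$ such that $f(x)=\tdet_t(B+\diag(x_1,\dots,x_t))$ satisfies
\[
\delta(f)\geq N_d:=\frac{t!}{\prod_{i,j=1}^d(i+j-1)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{detrank}]
If $d=1$, the claim holds because $\tdet_m$ depends on every variable. Let $d\geq2$ and $t=d^2$. Permuting the rows and columns of $y$ changes $\tdet_m$ by at most a sign, which can be absorbed into a row of $A$. So we may take $S=\{(1,1),\dots,(t,t)\}$. Apply Proposition \ref{keyprop} with $b$ the block diagonal matrix with blocks $B$ and $I_{m-t}$. This gives $4^t\prod_{i=1}^tk_{i,i}\geq N_d$.

The $t$ numbers $i+j-1$ have arithmetic mean $d$, so their product is at most $d^t$. Hence
\[
N_d\geq\frac{(t/\ee)^t}{d^t}=\Big(\frac d\ee\Big)^t,
\]
which proves the first assertion. For the others, take $d=\lfloor\sqrt m\rfloor$ and average over $S$ as in \S\ref{permsect}.
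\end{proof}

The idea behind Lemma \ref{detcount} is that the matrices of corank $d$ have codimension $d^2$, which is the number of free diagonal entries. So one expects finitely many $x$ at which $B+\diag(x)$ has corank $d$, and they can be counted by Schubert calculus. Near each of them $f$ looks like $\tdet_d$, so each contributes a simple solution of $\nabla f=a$ for a suitable small $a$.

\subsection{Diagonal completions of corank $d$}

Let $\Sigma_l\subset\Mat_t(\BC)$ be the set of matrices of corank exactly $l$. It is smooth of codimension $l^2$, and its tangent space at $\diag(0_l,I_{t-l})$ consists of the matrices whose upper left $l\times l$ block is zero.

We use the Thom--Porteous formula \cite[Thm.~14.4]{Ful} in the following form. Let $\phi:\mathcal E\to\mathcal F$ be a map between vector bundles of the same rank on a smooth projective variety of dimension $d^2$. Suppose that $\phi$ has corank at most $d$ everywhere and is transverse to the locus of maps of corank $d$. Then the number of points where $\phi$ has corank $d$ is the degree of
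\[
\det\big(c_{d+j-i}(\mathcal F-\mathcal E)\big)_{1\leq i,j\leq d}.
\]
The next lemma is a routine application of this formula.

\begin{lemma}\label{porteous}
Let $t=d^2$. There is a matrix $B\in\Mat_t(\BC)$ such that the map $x\mapsto B+\diag(x)$ meets $\Sigma_d$ at exactly $N_d$ points of $\BC^t$, transversally at each.
\end{lemma}

\begin{proof}
Let $W=(\BP^1)^t$, with coordinates $[s_i:x_i]$ on the $i$-th factor. Let $\mathcal L_i$ be the pullback of the tautological line bundle of that factor, let $\mathcal E=\bigoplus_i\mathcal L_i$, and let $\mathcal F$ be the trivial bundle of rank $t$. A pair of matrices $B_0,B_1\in\Mat_t(\BC)$ defines $\phi:\mathcal E\to\mathcal F$, given on $\mathcal L_i$ by
\[
(s_i,x_i)\mapsto s_iB_0e_i+x_iB_1e_i.
\]
At any point of $W$, every linear map between the fibers arises from some pair. So the evaluation map from $\Mat_t(\BC)^2\times W$ to the total space of $\Hom(\mathcal E,\mathcal F)$ is a submersion, and the same holds over each divisor $W_i=\{s_i=0\}$. By generic smoothness, for a general pair $(B_0,B_1)$ the map $\phi$ and all its restrictions $\phi|_{W_i}$ are transverse to each locus of constant corank. Fix such a pair with $B_1$ invertible.

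Since $\dim W=d^2$, the corank of $\phi$ never exceeds $d$. Since $\dim W_i<d^2$, all points of corank $d$ lie in the chart $s_1=\cdots=s_t=1$. In this chart $\phi=B_1(B+\diag(x))$, where $B=B_1^{-1}B_0$. Multiplication by $B_1$ preserves $\Sigma_d$, so it only remains to count these points.

Let $h_i=-c_1(\mathcal L_i)$ and $h=\sum_ih_i$. Then $h_i^2=0$, the class $h^t$ has degree $t!$, and in rational cohomology
\[
c(\mathcal F-\mathcal E)=\prod_i(1-h_i)^{-1}=\prod_i(1+h_i)=\exp(h).
\]
So $c_j(\mathcal F-\mathcal E)=h^j/j!$, and the number of points is
\[
t!\,\det\Big(\frac1{(d+j-i)!}\Big)_{1\leq i,j\leq d}.
\]
This is the determinantal formula for the number of standard Young tableaux of square shape $d\times d$ \cite[Cor.~7.16.3]{Sta}. By the hook length formula \cite[Cor.~7.21.6]{Sta}, that number is $N_d$.
\end{proof}

\subsection{Proof of Lemma \ref{detcount}}

Take $B$ as in Lemma \ref{porteous}, and let $D\subset\BC^t$ be the set of the $N_d$ points of corank $d$.

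Let $p\in D$. Choose invertible matrices $g,g'$ with $g(B+\diag(p))g'=\diag(0_d,I_{t-d})$, and let $\ell_p(x)$ be the upper left $d\times d$ block of $g\diag(x)g'$. Transversality at $p$ says that the linear map $\ell_p:\BC^t\to\Mat_d(\BC)$ is surjective. As $t=d^2$, it is an isomorphism. The first $d$ rows of $g(B+\diag(p+\ep x))g'$ are divisible by $\ep$. Dividing them by $\ep$, we see that
\[
F_p(\ep,x):=\ep^{-d}f(p+\ep x)
\]
is a polynomial in $(\ep,x)$, with
\[
F_p(0,x)=\det(gg')^{-1}\tdet_d(\ell_p(x)).
\]

By (III), the Hessian of $F_p(0,\cdot)$ is invertible on a nonempty Zariski open subset of $\BC^t$. The gradient map of $F_p(0,\cdot)$ is therefore dominant, and the image of that subset contains a nonempty Zariski open set $O_p\subseteq\BC^t$. As $D$ is finite, we may choose a single vector $a\in\bigcap_{p\in D}O_p$. Then for each $p\in D$ the equation $\nabla_xF_p(0,\cdot)=a$ has a simple solution $x_p$.

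By (I), for all small $\ep$ the equation $\nabla_xF_p(\ep,\cdot)=a$ has a simple solution $x_p(\ep)$, tending to $x_p$ as $\ep\to0$. For $\ep\neq0$ this means that $p+\ep x_p(\ep)$ is a simple solution of
\[
\nabla f=\ep^{d-1}a.
\]
The right hand side does not depend on $p$. The points $p+\ep x_p(\ep)$ tend to the distinct points $p\in D$, so they are distinct for small $\ep$. Hence $\delta(f)\geq N_d$. \qed

\end{document}
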